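# Certifying fractional Chern insulators through circular dichroism and number fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circular dichroism has been proposed as a probe of the fractional Chern number of strongly correlated atomic gases. The underlying sum rule assumes that the gas is in its gapped ground state and that every transition is recorded. We replace it by an inequality that needs neither assumption. The dichroic signal, collected on a finite patch and in a chosen frequency window, differs from the Chern number by at most the share of the number fluctuations that the recorded absorption leaves unexplained, up to a small finite-size term. This holds for every stationary state that is locally a mixture of gapped states, even if these are not ground states of the physical Hamiltonian. The constant is optimal. The result is a witness that no mixture of number-conserving invertible states can pass, and that every fractional Chern insulator passes on a large enough patch.

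## Introduction

Few-atom fractional quantum Hall states have been prepared in the laboratory [1,2], and larger fractional Chern insulators (FCIs) are a goal of optical-lattice experiments. Since transport is hard to measure there, spectroscopic probes are valuable. Building on work on band insulators [3,4], Repellin and Goldman proposed to detect FCIs by circular shaking [5]. Let $\gamma_\pm$ be the frequency-integrated excitation rates for the two orientations, per unit area and per squared drive amplitude ($\hbar=e=1$). In a gapped ground state with many-body Chern number $\nu$,

$$
\tfrac12(\gamma_+-\gamma_-)=\nu . \tag{1}
$$

They tested this relation numerically on small tori. It has since been rederived from the golden rule [6] and extended to the edge of confined droplets [7].

Equation (1) predicts the signal of a given state. An experiment has to infer the state from the signal, without knowing whether it has reached a gapped ground state or missed some absorption. This inference can fail. We give below a product state whose spectrum is a single, fully polarized line of non-integer weight.

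In this Letter, we show that equal-time density correlations control this failure. Let $S(\mathbf q)$ be the static structure factor and $K=\lim_{q\to0}2\pi[S(q,0)+S(0,q)]/q^2$ the quantum weight [8,9]. For a homogeneous sample, with the rates integrated over any window, we prove

$$
\gamma_+-K\;\le\;\nu\;\le\;K-\gamma_- . \tag{2}
$$

Here $\nu$ is the Chern number of the prepared state. That state must be stationary, and it must be the gapped ground state of *some* local Hamiltonian. The physical Hamiltonian, which determines $\gamma_\pm$, can be a different one and can be gapless. If the interval in Eq. (2) contains no integer, the state is topologically ordered. Our main theorem extends this to mixed states and to finite patches of inhomogeneous samples.

For the gapped ground state of the physical Hamiltonian, Eq. (2) follows from known sum rules [3,8] and the positivity of absorption. That argument is due to Onishi and Fu [9], whose bound $K\ge|\nu|$ is the case of an empty window. Related bounds exist for Chern flakes [10] and for Landau subbands probed in a finite window [11]. These arguments use the spectral decomposition of a ground state, so they do not cover the situations treated here. Spectroscopic entanglement witnesses [12,13] certify multipartite entanglement, which does not imply topological order. Criteria for long-range entanglement [14] start from string operators rather than from absorption data.

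## The circular-dichroic measurement

We consider fermions, or bosons with bounded occupation numbers, on a finite or infinite part of $\mathbb Z^2$. The Hamiltonian $H=\sum_xh_x$ has bounded, finite-range terms that conserve particle number. The hard-core Harper-Hofstadter model of Ref. [5] is an example. The sample is in any stationary state $\rho$. For a function $f$ on the lattice we write $Q_f=\sum_xf(x)n_x$.

Fix positive integers $\ell,w,n$ and set $M=2n(\ell+w)$. Let $F$ be a train of $n$ trapezoids on $[0,M]$, and zero elsewhere. Each trapezoid rises with unit slope over $\ell$ sites, stays flat over $w$ sites, falls over $\ell$ sites, and stays zero over $w$ sites. On the patch $P=[-w,M]^2$ define

$$
f(x)=F(x_1),\qquad g(x)=F(x_2),
$$

and set $f=g=0$ outside $P$. The ramps of $f$ and $g$ cross in $4n^2$ squares of side $\ell$, which we call tiles. Their total area is $A=4n^2\ell^2$. The sample must contain the box $B=[-2w,M+w]^2$. Edges or periodic boundary conditions outside $B$ play no role.

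Three measurements are needed.

1. **Circular drive.** Apply the rotating force of amplitude $2\mathcal E$ used in Ref. [5], in the form of Peierls phases on the terms $h_x$ with $x\in P$. Its first component acts only on the ramps of $f$, and its second only on those of $g$. Record the rates $\Gamma_\pm(\omega)$.
2. **Linear drives.** Apply the potentials $2\mathcal E\cos(\omega t)\,Q_f$ and $2\mathcal E\cos(\omega t)\,Q_g$. Record $\Gamma_f(\omega)$ and $\Gamma_g(\omega)$.
3. **Snapshots.** Measure $\operatorname{Var}Q_f$ and $\operatorname{Var}Q_g$ from density images.

All rates are net linear-response rates, that is, absorbed power divided by $\omega$.

The frequency window is $m=1-\chi^2$. The function $\chi(\omega)\in[0,1]$ is even, equals $1$ near $\omega=0$, and is constant at large $|\omega|$. We take it to be Gevrey-smooth, as standard bump functions are. The dichroic signal and the unexplained fluctuation are

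$$
s=\frac1{A\mathcal E^2}\int_0^\infty m\,\frac{\Gamma_+-\Gamma_-}{2}\,d\omega , \tag{3}
$$

$$
u=\frac1A\sum_{a=f,g}\Big[2\pi\operatorname{Var}Q_a-\frac1{\mathcal E^2}\int_0^\infty m\,\Gamma_a\,d\omega\Big]. \tag{4}
$$

Up to a finite-size term, $s$ is the mean of an observable $\hat\sigma$, defined in Eq. (S4). We write $\Delta\hat\sigma$ for its standard deviation in $\rho$.

## Gapped states

We call a pure state on $\mathbb Z^2$ *gapped* if it is the ground state of a number-conserving Hamiltonian $H'$ with exponentially decaying terms, and is nondegenerate with a gap $\Delta'$ in its own (GNS) Hilbert space. We call $H'$ its parent. FCIs on the plane are of this kind. We fix a lower bound on $\Delta'$ and upper bounds on the strength and decay length of $H'$. No relation between $H'$ and $H$ is assumed.

The Chern number $\nu$ of a gapped state is $2\pi$ times its Kubo Hall conductance, Eq. (S6). The state is *invertible* if, after stacking with another gapped system, a gapped path connects it to a product state. Mott insulators, density waves and free-fermion Chern insulators are invertible. A gapped state that is not invertible is topologically ordered.

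We use Theorem 1 of Kapustin and Sopenko [15]: *an invertible gapped state has $\nu\in\mathbb Z$, and for bosons $\nu\in2\mathbb Z$.*

## Analytical results

Finite-size errors take the form

$$
\delta=CM^pe^{-cw^\alpha}.
$$

The positive constants $C,c,p,\alpha$ depend only on the window, the on-site dimension, and the fixed bounds on $H$ and $H'$. They do not depend on the sample size or on the state.

**Theorem 1.** *Let $\rho$ be stationary. Suppose that on $B$ it coincides with a mixture $\sum_ip_i\rho_i$ of gapped states with Chern numbers $\nu_i$. Then*

$$
\Big|s-\sum_ip_i\nu_i\Big|\le u+\delta , \tag{5}
$$

$$
\sum_ip_i\,|s-\nu_i|\le u+\Delta\hat\sigma+\delta . \tag{6}
$$

Together with the result of Ref. [15], this gives a witness. If

$$
\operatorname{dist}(s,\mathbb Z)>u+\Delta\hat\sigma+\delta , \tag{7}
$$

then $\rho$ is not a mixture of invertible gapped states on $B$. For bosons, $\mathbb Z$ may be replaced by $2\mathbb Z$. An odd integer signal, as expected for the bosonic Pfaffian state, is then also conclusive. The term $\Delta\hat\sigma$ can be dropped when testing against a single state, or against mixtures with a common Chern number.

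**Theorem 2.** *Suppose that $\rho$ is stationary and coincides on $B$ with the gapped ground state of an extension of $H$ to the plane. Let that state have gap $\Delta$ and Chern number $\nu$, and let $m(\omega)=1$ for $\omega\ge\Delta$. Then $u$, $\Delta\hat\sigma$ and $|s-\nu|$ are at most $\delta$.*

Every FCI with non-integer $\nu$ therefore satisfies Eq. (7) on a patch whose size is independent of the sample. The choice $\ell=n=1$ with large $w$ suffices. In both theorems, agreement on $B$ only up to trace distance $\epsilon$ adds at most $CM^p\sqrt\epsilon$ to $\delta$.

**Theorem 3.** *Let $H$ and a stationary state $\rho$ be periodic on $\mathbb Z^2$. Suppose that $\rho$ is gapped for some parent, which here need not conserve particle number. Let $\gamma_\pm$ be the rates for a uniform drive, integrated with weight $m$. If $K<\infty$, then $\rho$ has a number-conserving parent in the same phase, and Eq. (2) holds exactly.*

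The proofs are in the Supplementary material. They rest on an uncertainty relation for the slow parts $X$ and $Y$ of $Q_f$ and $Q_g$. In a gapped state, each tile contributes to $\langle[X,Y]\rangle$ the difference between the Chern number and the local signal. These contributions alternate in sign from tile to tile, so the usual uncertainty relation misses them. We use the parent Hamiltonian to build an operator of norm at most one that undoes the alternation. The Cauchy-Schwarz inequality then gives Eq. (5), and the parent enters only through $\delta$.

## Competing states

We first show that a fractional signal alone is inconclusive and that the bound is sharp. Divide the lattice into decoupled $2\times2$ plaquettes. Each has hopping $J$, flux $\pi$, and one hard-core boson. In a suitable gauge, the plaquette eigenstates $|k\rangle$ have angular momentum $k$ modulo $4$ and energy $-2J\cos(k\pi/2-\pi/4)$.

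The product of the states $|1\rangle$ is a ground state at this density, and it has $\nu=0$. The operator $x_1+ix_2$ connects $|1\rangle$ to $|2\rangle$ at frequency $2\sqrt2J$, with squared matrix element $1/2$. The operator $x_1-ix_2$ connects $|1\rangle$ only to the degenerate state $|0\rangle$, which gives no absorption at $\omega>0$. With four sites per plaquette,

$$
\gamma_+=\frac\pi4,\qquad\gamma_-=0,\qquad K=\frac\pi4 .
$$

Equation (1) would return $\pi/8\approx0.39$. Its hypothesis fails because the ground state is degenerate, but the spectrum does not reveal this. Equation (2) returns the interval $[0,\pi/4]$, whose endpoint is the correct value. Since Eq. (2) is a limit of Eq. (5), the coefficient of $u$ in Theorem 1 cannot be reduced.

The term $\Delta\hat\sigma$ accounts for phase coexistence. An equal mixture of two coexisting gapped ground states with the same density profile and $\nu=0,1$ has $s\approx1/2$ and $u\approx0$. It is exposed by the spread of the signal between the two components.

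Equation (2) also tolerates incomplete detection, such as band mapping that misses intra-band transitions [5]. Lowering $\gamma_\pm$ only widens the interval. A bosonic FCI ground state with $\nu=1/2$ has full rates $K\pm\frac12$. If a fraction $\eta$ of each is detected, the interval contains no even integer provided that

$$
K<2\qquad\text{and}\qquad\eta>\frac{K}{K+1/2}.
$$

In the Landau-level limit $K=1/2$ [9], so it is enough to detect more than half of the absorption.

## Concluding remarks

Adding density snapshots to the dichroic measurement gives the Chern number with a measured error bar. The error bar remains valid when the state is mixed or is not the ground state. For spin systems, Drouot has shown that the denominator of $\nu$ is at most the number of anyon types [16]. In his setting, the smallest denominator found in our interval bounds that number from below.

The witness has limits. It excludes invertible states within the fixed bounds, but it does not prove that a gap exists, and a gapless state may satisfy Eq. (7). On a finite patch, the competing states are assumed to conserve particle number. The quantity $\Delta\hat\sigma$ involves four-point current correlations and is harder to measure than $s$ and $u$. We have not evaluated the constants in $\delta$, so we make no quantitative claim for few-atom samples.

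# Supplementary material

## A. Locality estimates

We write $a\simeq b$ if $\|a-b\|\le\delta$, allowing the constants in $\delta$ to change from line to line. Distances are taken in the maximum norm. We may assume that $w$ is large, since otherwise the theorems hold by increasing $C$. All operators below conserve particle number, unless stated otherwise.

Let $O(t)$ be the Heisenberg evolution under $H$. For $\varphi(\omega)=\int\check\varphi(t)e^{i\omega t}dt$, define the filtered operator

$$
\varphi[O]=\int\check\varphi(t)\,O(t)\,dt .
$$

It multiplies the component of $O$ that raises the energy by $\omega$ by $\varphi(\omega)$. Every filter used below is a constant plus a square-integrable function, and its derivatives obey Gevrey bounds in $L^1$. Its kernel is therefore integrable, apart from a possible Dirac mass at $t=0$, and has stretched-exponential tails.

An operator is *almost local at $x$* if, for every $r$, it lies within $Ce^{-cr^\alpha}$ of an operator supported within distance $r$ of $x$. Prefactors $M^p$ are allowed, except for the terms of a Hamiltonian. We use three standard facts.

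**(L1)** Filtering with a Hamiltonian made of almost local terms preserves almost locality at $x$. Changing that Hamiltonian only at distances larger than $d$ from $x$ changes the result by at most $CM^pe^{-cd^\alpha}$.

Indeed, the Lieb-Robinson bounds of Ref. [17] give errors of order $e^{v|t|-cd^\alpha}$ at time $t$, with $d=r$ for the first statement. One uses them for $|t|\le cd^\alpha/2v$ and uses the decay of the kernel at later times.

**(L2)** In a gapped state, connected correlations of operators almost local at $x$ and $y$ are at most $CM^pe^{-c|x-y|^\alpha}$ [18].

**(L3)** Let $S_f$ be the set of endpoints of bonds along which $f$ changes. If $O$ is almost local at $x$, then $[O,Q_f]$ is almost local at $x$, with an extra factor $e^{-c\operatorname{dist}(x,S_f)^\alpha}$. This holds because $O$ commutes with the total particle number.

Label the tiles $T_j$, and let $\varepsilon_j=\pm1$ be the product of the slopes of $f$ and $g$ on $T_j$. Let $N_j$ be the $w/8$-neighborhood of $T_j$. Distinct tiles are at least $w$ apart.

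Suppose that $\operatorname{dist}(x,S_f)$, $\operatorname{dist}(y,S_g)$ and $|x-y|$ are all at most $w/32$. Then $x$ is within $w/16$ of both $S_f$ and $S_g$. The part of $S_f$ on the top and bottom sides of $P$ is at distance at least $w$ from $S_g$, and similarly with $f$ and $g$ exchanged. So $x$ is within $w/16$ of a tile, and $x,y$ lie in the same $N_j$. This gives a fourth fact.

**(L4)** Consider a sum over $(x,y)$ whose terms decay as stretched exponentials in these three distances. Up to $\delta$, it can be restricted to pairs in a common $N_j$.

## B. The data as expectation values

Define the currents $I_{f,x}=i[h_x,Q_f]$, whose sum is $I_f=\dot Q_f$. Set $\kappa=(1-\chi)/(i\omega)$ and $G_{f,x}=\kappa[I_{f,x}]$, and likewise for $g$. Dropping the index $x$ means summing over all sites, and a superscript $j$ means summing over $N_j$. The slow parts of the charges are

$$
X=\chi[Q_f]=Q_f-G_f,\qquad Y=\chi[Q_g]=Q_g-G_g . \tag{S1}
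$$

Such dressed charges originate in quasi-adiabatic continuation [19,15]. Here the filter is not adapted to any gap.

**Fluctuations.** Let $\mu\ge0$ be the measure defined by $\langle Q_f(t)Q_f\rangle-\langle Q_f\rangle^2=\int e^{-i\omega t}\mu(d\omega)$. The golden rule gives

$$
\Gamma_f\,d\omega=2\pi\mathcal E^2\,[\mu(d\omega)-\mu(-d\omega)] .
$$

Also $\operatorname{Var}X=\int\chi^2d\mu$. Hence

$$
\mathcal E^{-2}\int_0^\infty m\Gamma_f\,d\omega\le2\pi\int m\,d\mu=2\pi(\operatorname{Var}Q_f-\operatorname{Var}X).
$$

Adding the same estimate for $g$,

$$
\frac{2\pi}A\,(\operatorname{Var}X+\operatorname{Var}Y)\le u . \tag{S2}
$$

We also note that $\mathcal E^{-2}\int_0^\infty m\Gamma_f\,d\omega=-\pi\langle[\varphi[I_f],I_f]\rangle$, with $\varphi=\operatorname{sgn}(\omega)\,m/\omega^2$.

**Dichroic signal.** Let $\Phi$ be the staircase with increments $|F(k+1)-F(k)|$. Define $I_a=\sum_{x\in P}i[h_x,Q_{\Phi_a}]$, where $\Phi_a(x)=\Phi(x_a)$ and $a=1,2$. To first order, the circular drive is

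$$
-\frac{2\mathcal E}\omega\,(I_1\sin\omega t\mp I_2\cos\omega t).
$$

With $I_\pm=I_1\pm iI_2$, the net rates are

$$
\Gamma_\pm=\frac{\mathcal E^2}{\omega^2}\int dt\,e^{i\omega t}\langle[I_\pm^\dagger(t),I_\pm]\rangle .
$$

Their difference retains only the cross terms. By stationarity, the two cross terms combine into an integral over all real $\omega$, so that

$$
As=2\pi i\big\langle\big[(m/\omega^2)[I_1],\,I_2\big]\big\rangle\simeq2\pi i\sum_j\varepsilon_j\,c_j(m/\omega^2). \tag{S3}
$$

Here $c_j(\varphi)=\langle[\varphi[I_f^j],I_g^j]\rangle$. The second step uses (L1) and (L4). It also uses that on $N_j$ the terms of $I_1$ and $I_2$ equal those of $I_f$ and $I_g$, multiplied by the respective slopes.

Now define

$$
\hat\sigma=\frac1A\sum_j\hat\sigma_j,\qquad
\hat\sigma_j=2\pi i\,\varepsilon_j\Big([G_f^j,Q_g]+[Q_f,G_g^j]-[G_f^j,G_g^j]\Big). \tag{S4}
$$

In a stationary state, a filter $\varphi(\omega)$ on the second entry of a commutator can be moved to the first entry as $\varphi(-\omega)$. Put $\lambda=(1-\chi)/\omega^2$, so that $\kappa=-i\omega\lambda$. Then

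$$
\langle[G_f^j,Q_g]\rangle=\langle[\lambda[I_f^j],I_g]\rangle\simeq c_j(\lambda).
$$

In the same way $\langle[Q_f,G_g^j]\rangle\simeq c_j(\lambda)$, while $\langle[G_f^j,G_g^j]\rangle=c_j\big((1-\chi)^2/\omega^2\big)$. Since $2(1-\chi)-(1-\chi)^2=m$, comparison with Eq. (S3) gives

$$
\langle\hat\sigma\rangle_\rho\simeq s . \tag{S5}
$$

By (L1), the operators $X$, $Y$, $\hat\sigma$ and those representing $s$ and $u$ are within $\delta$ of operators supported in $B$. To this accuracy they depend only on the terms of $H$ in $B$.

## C. An uncertainty relation for gapped states

In this section, $\langle\cdot\rangle$ denotes a gapped state with vector $\Omega$ and parent $H'=\sum_xh'_x$, normalized by $H'\Omega=0$. The state need not be stationary under $H$.

**Proposition.** *The standard deviations $\Delta X$ and $\Delta Y$ satisfy*

$$
|\langle\hat\sigma\rangle-\nu|\le\frac{4\pi}A\,\Delta X\,\Delta Y+\delta .
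$$

### The Chern number

Choose $\chi'$ with the properties of $\chi$, but supported in $(-\Delta',\Delta')$. Define $G'_{f,x}$ from $H'$ and $\chi'$ as in Sec. B. Then

$$
(Q_f-G'_f)\Omega=\chi'(H')Q_f\Omega=\langle Q_f\rangle\Omega .
$$

Consequently $\langle[Q_f-G'_f,O]\rangle=0$ for every $O$.

Let $\theta$ and $\theta'$ be the indicator functions of the half-planes $x_1>k$ and $x_2>k'$. The Kubo formula reads

$$
\nu=2\pi i\sum_{x,y}\langle[G'_{\theta,x},G'_{\theta',y}]\rangle . \tag{S6}
$$

This is the expression of Ref. [15], Sec. 4.1, because on $\Omega$ the filter acts as $(1-|\Omega\rangle\langle\Omega|)/(iH')$. Its sign agrees with Eq. (1).

The value does not depend on $k$ or $k'$. Shifting $k$ by one changes $\theta$ by a column. We may replace this column by a long segment, and $\theta'$ by a much larger box, with an error that vanishes in the limit. For finite regions $G'$ can be replaced by $Q$ in the commutator, and the charges commute.

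Within distance $w/2$ of $T_j$, the function $f$ is a constant plus its slope times a sum of $\ell$ step functions. The same is true of $g$. Bilinearity and (L1), (L3) therefore give

$$
2\pi i\,\langle[G'^{\,j}_f,G'^{\,j}_g]\rangle\simeq\varepsilon_j\ell^2\nu . \tag{S7}
$$

### The contribution of one tile

Set $D_{f,x}=G'_{f,x}-G_{f,x}$ and $d_{f,x}=(D_{f,x}-\langle D_{f,x}\rangle)\Omega$. Since $X=(Q_f-G'_f)+D_f$,

$$
d_f=(X-\langle X\rangle)\Omega,\qquad\|d_f\|=\Delta X .
$$

Likewise $\|d_g\|=\Delta Y$. By (L4),

$$
\langle[G'^{\,j}_f,G_g^j]\rangle\simeq\langle[G'_f,G_g^j]\rangle=\langle[Q_f,G_g^j]\rangle ,
$$

and similarly $\langle[G_f^j,G'^{\,j}_g]\rangle\simeq\langle[G_f^j,Q_g]\rangle$. Expanding $[D_f^j,D_g^j]$ and using Eqs. (S4) and (S7), we obtain

$$
-4\pi\operatorname{Im}\langle d_f^j|d_g^j\rangle=2\pi i\langle[D_f^j,D_g^j]\rangle\simeq\varepsilon_j\big(\ell^2\nu-\langle\hat\sigma_j\rangle\big). \tag{S8}
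$$

### Undoing the signs

Following Kitaev [20], let $\tilde h_x=\chi'[h'_x]-\langle h'_x\rangle$, where the filter uses the dynamics of $H'$. These terms are Hermitian and almost local, and each annihilates $\Omega$. Their sum generates the same dynamics as $H'$, because $H'$ is invariant under its own evolution and $\chi'(0)=1$.

Let $U$ be the $w/4$-neighborhood of the tiles with $\varepsilon_j=-1$. Define

$$
H_U=\sum_{x\in U}\tilde h_x,\qquad Z=2\chi'(H_U)-1 .
$$

Since $0\le\chi'\le1$, we have $\|Z\|\le1$. Since $H_U\Omega=0$,

$$
\chi'(H_U)\,O\,\Omega=\int dt\,\check\chi'(t)\,e^{itH_U}Oe^{-itH_U}\,\Omega .
$$

Apply this to $O=D_{g,y}-\langle D_{g,y}\rangle$. Fact (L1) has three consequences.

- The vector $Zd_{g,y}$ is created from $\Omega$ by an operator that is almost local at $y$ and has zero mean. By (L2), $\langle d_{f,x}|Zd_{g,y}\rangle$ decays in $|x-y|$.
- If $y\in N_j$ with $\varepsilon_j=+1$, then $y$ is at least $w/2$ from $U$. The evolution under $H_U$ can be dropped, so $Zd_{g,y}\simeq d_{g,y}$.
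- If $y\in N_j$ with $\varepsilon_j=-1$, then $y$ is at least $w/8$ from the complement of $U$. The evolution under $H_U$ can be replaced by that under $H'$. The gap gives $\chi'(H')d_{g,y}=0$, so $Zd_{g,y}\simeq-d_{g,y}$.

By (L3) and (L4), it follows that $\langle d_f|Zd_g\rangle\simeq\sum_j\varepsilon_j\langle d_f^j|d_g^j\rangle$. Inserting Eq. (S8),

$$
-4\pi\operatorname{Im}\langle d_f|Zd_g\rangle\simeq A\,(\nu-\langle\hat\sigma\rangle).
$$

The left-hand side is at most $4\pi\,\Delta X\,\Delta Y$ in modulus. This proves the Proposition. ∎

## D. Proofs of Theorems 1 and 2

**Theorem 1.** Apply the Proposition to each $\rho_i$, and use $2\Delta X\Delta Y\le\operatorname{Var}X+\operatorname{Var}Y$. The variance in a mixture is at least the average of the variances. Up to $\delta$, the relevant moments in the mixture equal those in $\rho$. Equation (S2) thus gives

$$
\sum_ip_i\,|\langle\hat\sigma\rangle_i-\nu_i|\le u+\delta . \tag{S9}
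$$

Equation (5) follows, since $\sum_ip_i\langle\hat\sigma\rangle_i\simeq s$ by Eq. (S5).

By the Cauchy-Schwarz inequality, $\sum_ip_i|\langle\hat\sigma\rangle_i-s|\le\Delta\hat\sigma+\delta$. Adding this to Eq. (S9) gives Eq. (6). ∎

**Theorem 2.** By the last paragraph of Sec. B, we may evaluate all quantities in the ground state $\Omega$ of the extended Hamiltonian. There the measure $\mu$ is supported in $[\Delta,\infty)$, where $m=1$. Hence $u=0$, and Theorem 1 gives $s\simeq\nu$.

By Eq. (S2), $\Omega$ is an eigenvector of both $X$ and $Y$, so $[X,Y]\Omega=0$. Expanding Eq. (S1) and using (L3), (L4) gives

$$
-2\pi i[X,Y]\simeq\sum_j\varepsilon_j\hat\sigma_j .
$$

By (L2), different $\hat\sigma_j$ are uncorrelated up to $\delta$. Therefore

$$
\operatorname{Var}\sum_j\hat\sigma_j\simeq\sum_j\operatorname{Var}\hat\sigma_j\simeq\operatorname{Var}\sum_j\varepsilon_j\hat\sigma_j\simeq0 .
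$$

This shows that $\Delta\hat\sigma\le\delta$. ∎

In both proofs, agreement on $B$ is used only for first and second moments of operators with norm at most $CM^p$. This gives the stated tolerance to a trace distance $\epsilon$.

## E. Homogeneous samples

We now prove Theorem 3. Let $C_{xy}=\langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle$. Then $S(\mathbf q)$ is the unit-cell average over $x$ of $\sum_ye^{i\mathbf q\cdot(x-y)}C_{xy}$.

**Number conservation.** If $K<\infty$, then $S(0)=0$. The particle number $Q_L$ in a box of side $L$ therefore has variance $o(L^2)$.

Let $O$ be any local observable, not necessarily number-conserving, and let $O_L$ be the sum of its periodic translates in the box. By (L2), $\operatorname{Var}O_L$ is at most of order $L^2$. The uncertainty relation then gives $\langle[Q_L,O_L]\rangle=o(L^2)$. This expectation equals the number of unit cells times $\langle[Q,O]\rangle$, up to a boundary term, where $Q$ is the total number. Hence $\langle[Q,O]\rangle=0$, and $\rho$ is invariant under global phase rotations.

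The gap condition $\langle O^\dagger[H',O]\rangle\ge\Delta'(\langle O^\dagger O\rangle-|\langle O\rangle|^2)$ is linear in $H'$. It therefore holds for the average of $H'$ over phase rotations, and along the straight path to that average. We take this average as the parent.

**The limit.** For a large box with indicator $b$, the connected correlation of $n_x$ with $Q_b$ equals that with $G'_b$. The latter is concentrated near the boundary of the box, so $\sum_yC_{xy}=0$ for every $x$. Consequently

$$
\operatorname{Var}Q_f=-\tfrac12\sum_{x,y}[f(x)-f(y)]^2C_{xy},
$$

and $K$ is the unit-cell average of $-\pi\sum_y|x-y|^2C_{xy}$.

Take $\ell=w^2$, $n=\ell^2$, and let $w\to\infty$. Then $\delta\to0$ and $A/M^2\to1$.

By the last formula and Sec. B, each term of $As$ and $Au$ is a sum over pairs of sites. Its summand decays rapidly with their distance and depends on the profiles only through nearby differences. Inside the ramps, or inside the tiles for $s$, it equals the summand for a uniform drive. The ends of the ramps contribute $O(nM)$, and the sides of $P$ contribute $O(\ell^2M)$. Both are $O(M^2/\ell)$.

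Finally, for a uniform drive, the two linear rates add up to the average of the two circular rates. Thus

$$
s\to\tfrac12(\gamma_+-\gamma_-),\qquad u\to K-\tfrac12(\gamma_++\gamma_-).
$$

In this limit, Eq. (5) becomes Eq. (2). ∎
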